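# Color Singlet Strangelets Beyond the Liquid Drop and Saddle-Point Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of the color singlet constraint from the discrete modes of the MIT bag, for arbitrary quark masses. The singlet fraction of the partition function is bounded explicitly in terms of the variance of the color charge. It is also expanded, with an error that is uniform in temperature and chemical potential. For a sphere of radius $R$, the lowest gluon modes contribute $-(16-12\ln2)(RT)^2$ to the variance. This term is absent from the standard formula and is of lower order in $1/R$ than the curvature correction kept there. We obtain the increase in strangelet mass at fixed entropy per baryon, including a massive strange quark, up to an error $O(A^{-1}\ln^2A)$ in the baryon number $A$. For plasma droplets of typical critical size, the standard formula overestimates the singlet suppression by a factor of about 45 or more.

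## I. Introduction

If strange quark matter is stable or long lived [1], small lumps of it might be made in heavy-ion collisions. Such a strangelet would be formed hot, and it must be a color singlet. Working in the MIT bag model, Jensen, Madsen and Christiansen [2] found that this constraint raises the mass at fixed entropy per baryon and strongly suppresses the nucleation of plasma droplets (see also [3,4]).

Their analytic results rest on a formula of Elze and Greiner [5] for the fraction $\Pi$ of the partition function that comes from singlets. For $\mathcal N_q$ massless flavors with chemical potential $\mu$, in a sphere of volume $V$ and curvature $C=8\pi R$, it is given in [2] as

$$
(2\pi\sqrt3\,\Pi)^{-1/4}=dVT^3+CT\,\frac{12-\mathcal N_q}{12\pi^2},\qquad 
d=2+\mathcal N_q\Big(\frac13+\frac{\mu^2}{\pi^2T^2}\Big). \tag{1}
$$

Two approximations are involved. The group integral is evaluated at a saddle point, and the spectrum is replaced by the smooth density of the liquid drop model. Massive quarks have been treated numerically, both in the liquid drop model [2,6] and in the shell model [7]. Further saddle-point results are given in [8]. The smooth density is known to be unreliable at small momenta [9], but we know of no earlier bounds on $\Pi$ and no uniform estimate of the error in (1).

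Here we remove both approximations, keeping the ideal gas of [2]. The main results are the bounds (14), the expansion (19), the corrected formula (21) and the mass shift (24). The leading behavior $\Pi\propto V^{-4}$ is known [5,8], and the expansion uses the classical Laplace–Edgeworth method.

## II. Strangelets at Finite Temperature

We begin with the unprojected gas. Let $j$ label quark and antiquark levels, counted with flavor and spin but not color, and let $p_j$ be their Fermi occupation numbers. Let $k$ label the gluon modes of one color, with Bose occupation numbers $n_k$. With bag constant $B$,

$$
\ln Z=-3\sum_j\ln(1-p_j)+8\sum_k\ln(1+n_k)-BV/T. \tag{2}
$$

Put $u_j=p_j(1-p_j)$ and $w_k=n_k(1+n_k)$, and define

$$
D_q=\sum_ju_j,\quad D_g=6\sum_kw_k,\quad D=D_q+D_g,\quad W_r=\sum_kw_k^r,\quad \kappa_r=\tfrac13(T\partial_\mu)^r\ln Z. \tag{3}
$$

Thus $\kappa_2=D_q$, and $D$ is twice the variance of the color charge $I_3$. By "the spherical bag" we mean a sphere with massless $u$ and $d$ quarks and, optionally, an $s$ quark of any mass $m_s$.

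The gluon frequencies of the sphere are $x_k/R$. The $x_k$ are the positive zeros of $j_l(x)$ and $[xj_l(x)]'$ for $l\ge1$, each with multiplicity $2l+1$. Let $\tau=RT$ and $\zeta(s)=\sum_kx_k^{-s}$, continued analytically. We show that for large $\tau$

$$
D_g=2VT^3+6\zeta(2)\tau^2+\frac{CT}{\pi^2}-\frac5{16}+o(1),\qquad W_2=\zeta(4)\tau^4+O(\tau^3), \tag{4}
$$

where

$$
\zeta(2)=2\ln2-\frac83\approx-1.2804,\qquad 
\zeta(4)=\frac{692}{45}-\frac{19\pi^2}{24}-\frac{32}3\ln2\approx0.1708. \tag{5}
$$

The first and third terms of $D_g$ are the gluon terms of (1).

The heat trace of the Maxwell field in the unit ball is [10]

$$
\sum_ke^{-tx_k^2}=\frac{t^{-3/2}}{3\sqrt\pi}-\frac{4t^{-1/2}}{3\sqrt\pi}+\frac58+O(t^{1/2}). \tag{6}
$$

Its Mellin transform is $\Gamma(s/2)\zeta(s)$. Hence in $\mathrm{Re}\,s>-1$ the only poles of $\zeta$ are at $s=3$ and $s=1$, with residues $4/3\pi$ and $-8/3\pi$, and $\zeta(0)=5/8$. Since $w_k=\sum_{n\ge1}ne^{-nx_k/\tau}$,

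$$
D_g=\frac6{2\pi i}\int_{\mathrm{Re}\,s=4}\Gamma(s)\,\zeta_R(s-1)\,\zeta(s)\,\tau^s\,ds,
$$

where $\zeta_R$ is Riemann's function. The factor $\Gamma(s)/\Gamma(s/2)$ decays exponentially along vertical lines, so the contour can be moved to $\mathrm{Re}\,s=-1/2$. The poles at $s=3,2,1,0$ give the four terms of $D_g$ in (4).

The pole at $s=2$ belongs to $\zeta_R$. It reflects the singularity $w_k\simeq\tau^2/x_k^2$ of the lowest modes, which is why it appears although gluons have no surface term in their density of states. The formula for $W_2$ follows by summing $w_k^2-\tau^4/x_k^4=O[\min(\tau^2/x_k^2,\tau^4/x_k^4)]$ with Weyl's law.

To derive (5), let $\nu=l+\frac12$ and $\psi(\lambda)=\sqrt\lambda\,I_\nu(\lambda)$. Then $\psi\psi'\propto\lambda^{2\nu}\prod(1+\lambda^2/x^2)$, where the product runs over both families of zeros at fixed $l$. The power series of $I_\nu$ gives the Rayleigh sums

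$$
\sum x^{-2}=\frac{l+2}{(l+1)(2l+3)},\qquad \sum x^{-4}=\frac{(l+2)(l+4)}{(l+1)^2(2l+3)^2(2l+5)}. \tag{7}
$$

With $n=l+1$, partial fractions give

$$
\zeta(4)=\sum_{n\ge2}\Big[\frac{16}{3n}-\frac1{n^2}-\frac{11}{2n+1}-\frac5{(2n+1)^2}+\frac1{3(2n+3)}\Big],
$$

which sums to the value in (5).

For $\zeta(2)$, multiply the heat trace by $1-e^{-\lambda^2t}$ and integrate over $t$. By (6), for large $\lambda$,

$$
\sum_k\Big[\frac1{x_k^2}-\frac1{x_k^2+\lambda^2}\Big]=\frac23\lambda+\zeta(2)+O(\lambda^{-1}). \tag{8}
$$

We now evaluate the left side directly. Put $\omega=\sqrt{\lambda^2+\nu^2}$ and $L=\lambda\psi'/\psi$. Bessel's equation reads $\lambda^2\psi''=(\omega^2-\frac14)\psi$, so at fixed $l$

$$
\sum\frac1{x^2+\lambda^2}=\frac1{2\lambda^2}\Big[L+\frac{\omega^2-\frac14}L-2\nu\Big]=\frac1{\omega+\nu}+\frac{(L-\omega)^2-\frac14}{2\lambda^2L}.
$$

Here $L=\nu+\frac12+\lambda I_{\nu+1}/I_\nu$. Amos's bounds [11],

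$$
\sqrt{\lambda^2+(\nu+1)^2}-\nu-1\le\lambda I_{\nu+1}/I_\nu\le\omega-\nu,
$$

imply $0\le\omega+\frac12-L\le1-\nu/\omega\le\lambda^2/\omega^2$. The last fraction above is therefore at most $\omega^{-3}$ in modulus, and its sum over $l$ with weight $2\nu$ is $O(1/\lambda)$. Using (7), the left side of (8) becomes

$$
\sum_{l\ge1}\Big[f(\nu/\lambda)-\frac1{(l+1)(2l+3)}\Big]+O(\lambda^{-1}),\qquad f(\xi)=\big(\sqrt{1+\xi^2}-\xi\big)^2.
$$

Since $\int_0^\infty f=\frac23$ and $l=0$ is absent, the midpoint rule gives $\frac23\lambda-1+O(1/\lambda)$ for the first sum. The second sum is $\frac53-2\ln2$. This proves (5).

The quark sums have no such infrared singularity. For massless flavors at fixed $\mu/T$, the standard multiple reflection expansion [5,12] gives

$$
D_q=(d-2)VT^3-\frac{\mathcal N_qCT}{12\pi^2}+O(1). \tag{9}
$$

For massive quarks we keep the exact sum $D_q$, so no ansatz for their curvature term is needed.

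As in [2], the mass at baryon number $A$ and entropy $S$ is a stationary value of

$$
G(T,\mu,V)=-T\ln Z+TS+3\mu A,\qquad M=\min_V\max_{T,\mu}G. \tag{10}
$$

We need one property of $G$. Fix $S/A>0$ and put $v=V/A$. As $A\to\infty$, Weyl's law gives

$$
G/A\to v\,[B-P(T,\mu)]+TS/A+3\mu, \tag{11}
$$

where $P$ is the bulk pressure. On compact sets with $T,v>0$, all derivatives of $\ln Z$ in $T,\mu,v$ are $O(A)$. By the Arzelà–Ascoli theorem, (11) therefore holds together with all derivatives.

For massless particles the bound on derivatives follows by termwise differentiation. The massive flavor contributes $\mathrm{Tr}\,F(H)$, where $H=H_0+m_s\gamma^0$ is the Dirac operator of the bag. Since $H$ has no spectrum in $(-m_s,m_s)$, $F$ can be taken smooth and rapidly decreasing. Write $F(H)=(H-iT)^{-4}h(H)$. The $m_s$-derivatives of $h(H)$ are bounded in norm, by Fourier transformation and Duhamel's formula. Those of $(H-iT)^{-4}$ contain at least four resolvents, so their trace norm is $O(V)$ by Hölder's inequality. Derivatives in $T$ and $\mu$ only change $F$, and $R\partial_R=T\partial_T+\mu\partial_\mu+m_s\partial_{m_s}$ on the trace by dimensional analysis.

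## III. Color Singlet Projection

The projection method of Redlich and Turko [13] gives $Z_{\rm CS}=\Pi Z$, with

$$
\Pi=\int_{SU(3)}dU\,\Phi(U).
$$

Let $U$ have eigenvalues $e^{i\theta_a}$, with $\sum_a\theta_a=0$. Put $\alpha_{ab}=\theta_a-\theta_b$ and $\mathrm{tr}\,U=3-X+iy$. Then

$$
\Phi=\prod_jF_j\prod_k\prod_{a<b}\frac1{1+4w_k\sin^2(\alpha_{ab}/2)}, \tag{12}
$$

$$
F_j=\prod_a\big(1-p_j+p_je^{\pm i\theta_a}\big)=1-u_jX\pm iu_j(1-2p_j)y. \tag{13}
$$

The upper sign is for quarks and the lower for antiquarks.

Our first result holds for any spectrum for which the sums (3) converge, and so for any bag shape, masses, $T$ and $\mu$:

$$
\boxed{\ \frac1{(D+3/4)^4}-\frac3{D_q^5}\ \le\ \sqrt3\,\pi\,\Pi\ \le\ \frac1{D_q^4}\ } \tag{14}
$$

At $\mu=0$ the term $3/D_q^5$ can be omitted.

To prove this we bound the distribution of $X$. The Haar density of $t=\mathrm{tr}\,U$ in the complex plane is $\sqrt Q/2\pi^2$ on the region where

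$$
Q=27-18|t|^2+8\,\mathrm{Re}\,t^3-|t|^4
$$

is nonnegative [14]. With $z=\sqrt{9-2X}\in[0,3]$, this polynomial factorizes:

$$
Q=(a-y^2)(b+y^2),\qquad a=\tfrac14(3-z)^3(z+1),\qquad b=\tfrac14(z+3)^3(z-1).
$$

One has $a+b=4z^3$, $ab=X^3(4-X)$ and $a=2X^3(z+1)/(z+3)^3$. The density $\rho(X)$ of $X$ satisfies

$$
\rho(X)\le\frac{X^3}{6\sqrt3\,\pi}\quad\text{for all }X,\qquad 
\rho(X)\ge\frac{X^3\sqrt{1-X/4}}{6\sqrt3\,\pi}\quad\text{for }X\le4. \tag{15}
$$

For the upper bound, use $b+y^2\le4z^3$ and $\int\sqrt{a-y^2}\,dy=\pi a/2$. This gives $\rho\le X^3(z+1)z^{3/2}/\pi(z+3)^3$. The coefficient of $X^3$ increases on $[0,3]$ and equals $1/6\sqrt3\pi$ at $z=3$.

For the lower bound, $X\le4$ means $z\ge1$ and $b\ge0$. Hence $\rho\ge a\sqrt b/4\pi=X^3(4-X)/4\pi\sqrt b$. By convexity $(z+3)^3\le54(z+1)$ on $[1,3]$, which gives $b\le27(4-X)$ and completes (15).

Next we bound the modulus of the integrand:

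$$
|\Phi|\le e^{-D_qX}\quad\text{for all }X,\qquad |\Phi|\ge(1-X/4)^{4D}\quad\text{for }X\le4. \tag{16}
$$

The upper bound follows from $|F_j|^2=\prod_a[1-2u_j(1-\cos\theta_a)]\le e^{-2u_jX}$, since the gluon factor is at most one.

For the lower bound, $|F_j|\ge1-u_jX\ge(1-X/4)^{4u_j}$, because $4u_j\le1$. Also $\sum_{a<b}4\sin^2(\alpha_{ab}/2)=9-|t|^2\le6X$. The gluon factor is therefore at least $e^{-D_gX}\ge(1-X/4)^{4D_g}$.

Combining (15) and (16) gives the upper bound in (14). It also gives

$$
\sqrt3\,\pi\int dU\,|\Phi|\ge\frac16\int_0^4X^3(1-X/4)^{4D+1/2}dX=\frac{256}{\prod_{n=0}^3(4D+\frac32+n)}\ge\frac1{(D+3/4)^4}. \tag{17}
$$

At $\mu=0$ the quark and antiquark factors are complex conjugates. Then $\Phi=|\Phi|$, and the proof is complete.

For $\mu\ne0$ the phase must be controlled. If $D_q^2<11$, the left side of (14) is negative, so assume $D_q^2\ge11$. For $X\le2$,

$$
|\arg F_j|\le\frac{u_j\sqrt{1-4u_j}}{1-2u_j}\,|y|\le u_j|y|,\qquad y^2\le a\le\frac{X^3}{22}.
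$$

Consequently

$$
|\Phi|-\mathrm{Re}\,\Phi\le\tfrac1{44}D_q^2X^3e^{-D_qX}.
$$

This also holds for $X>2$, where $D_q^2X^3/44\ge2$. By (15), its Haar integral is at most $(30/11)/(\sqrt3\pi D_q^5)$. Subtracting this from (17) proves (14).

There is a complementary bound for small $D$. The state is a singlet whenever no gluon is present and every fermion level is empty or filled with all three colors. Hence

$$
1\ge\Pi\ge\prod_j(1-3u_j)\prod_k(1+n_k)^{-8}\ge e^{-6D}. \tag{18}
$$

Our second result is an expansion for large $D$. Suppose that $D\le KD_q$ and $W_2\le KD^{4/3}$ for some constant $K$. Then

$$
\boxed{\ \sqrt3\,\pi D^4\,\Pi=1+\frac{180W_2}{D^2}-\frac2D+\frac{5\kappa_4/3+5D_g}{D^2}-\frac{5\kappa_3^2/9+2520W_3}{D^3}+O(D^{-4/3})\ } \tag{19}
$$

with an error constant that depends only on $K$. The $W_2$ term is $O(D^{-2/3})$, and the other corrections are $O(D^{-1})$.

To derive (19), use Weyl's integration formula,

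$$
dU=\frac{d\theta_1d\theta_2}{24\pi^2}\prod_{a<b}4\sin^2(\alpha_{ab}/2),
$$

on the period cell $|\alpha_{ab}|\le2\pi$. Introduce polar coordinates $\theta_a=\sqrt{2/3}\,r\cos(\phi-2\pi a/3)$. Then $d\theta_1d\theta_2=r\,dr\,d\phi/\sqrt3$, and

$$
\Delta^2\equiv\prod_{a<b}\alpha_{ab}^2=\tfrac12r^6\sin^23\phi,\qquad \sum\theta_a^3=\frac{r^3\cos3\phi}{\sqrt6},\qquad \sum\theta_a^4=\tfrac12r^4,
$$

$$
\sum_{a<b}\alpha_{ab}^2=3r^2,\qquad \sum_{a<b}\alpha_{ab}^4=\tfrac92r^4,\qquad \sum_{a<b}\alpha_{ab}^6=\tfrac{27}4r^6+3\Delta^2.
$$

On the cell $|\theta_a|\le4\pi/3$, so $X\ge cr^2$ for some $c>0$. By (16), the region $r>D^{-1/2}\ln D$ contributes less than any power of $1/D$. In the remaining region, the integrand divided by $\Delta^2$ has the logarithm

$$
\begin{aligned}
&-\frac{Dr^2}2-\frac{r^2}4+\Big(\frac{\kappa_4}{48}+\frac{D_g}{16}+\frac{9W_2}4\Big)r^4-\frac{W_3}3\sum_{a<b}\alpha_{ab}^6\\
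&\qquad-\frac{i\kappa_3}6\sum\theta_a^3+\frac{i\kappa_5}{120}\sum\theta_a^5+O\big(r^4+(D+W_2)r^6+W_2^2r^8\big).
\end{aligned} \tag{20}
$$

Here we used that each cumulant of level $j$ beyond the first is $O(u_j)$, and that $W_3\le W_2^{3/2}$ and $W_4\le W_2^2$.

Apart from $-Dr^2/2$, the real part of (20) is $O(D^{-2/3})$, the imaginary part is $O(D^{-1/2})$, and the remainder is $O(D^{-4/3})$. Each estimate holds up to a fixed polynomial in $r\sqrt D$. We may therefore expand the exponential. Its real part consists of one, the real corrections in (20), the term $-\kappa_3^2(\sum\theta_a^3)^2/72$, and an error $O(D^{-4/3})$.

The weight $\Delta^2e^{-Dr^2/2}\,d\theta_1d\theta_2/24\pi^2$ has total mass $1/\sqrt3\pi D^4$. Its normalized moments are

$$
\langle r^2\rangle=\frac8D,\quad \langle r^4\rangle=\frac{80}{D^2},\quad \Big\langle\big(\textstyle\sum\theta_a^3\big)^2\Big\rangle=\dfrac{40}{D^3},\quad \Big\langle\textstyle\sum_{a<b}\alpha_{ab}^6\Big\rangle=\dfrac{7560}{D^3}.
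$$

Inserting them gives (19).

The spherical bag meets the hypotheses of (19) with a single $K$ for all $T,\mu,m_s,R$, once $D$ exceeds a fixed number. If $\tau$ is bounded, so are $D_g$ and $W_2$, and there is nothing to check. For large $\tau$, by (4), it suffices to show that $D_q\ge c\tau^3$ uniformly in $\mu$.

The roots of $j_l(x)=j_{l+1}(x)$ are massless quark levels of multiplicity $2l+2$. By interlacing, one lies between any two consecutive zeros of $j_l$. By Sturm comparison, these zeros are at most $2\pi/\sqrt3$ apart for $x\ge2l+2$. The channels with $l+1\le\tau/4$ thus place at least $c\tau^3$ levels in the interval $\tau/2\le x-|\mu|R\le\tau$. Each has $u_j\ge e/(1+e)^2$, as required.

Together, (18) and (19) show that $|\ln\Pi+4\ln(1+D)|$ is bounded by an absolute constant for the spherical bag. This covers all shell fillings and all temperatures down to zero, where (1) fails.

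Two special cases provide checks. For Boltzmann quarks without antiquarks or gluons, $\kappa_r=D$. Counting the singlets of $3n$ quarks gives

$$
\Pi=e^{-3D}\sum_{n\ge0}\frac{2D^{3n}}{n!\,(n+1)!\,(n+2)!}=\frac{1-8/(9D)+\dots}{\sqrt3\,\pi D^4},
$$

in agreement with (19). For half-filled levels without gluons, (19) gives the correction $-17/(6D)$. The constant $3/4$ in the $\mu=0$ bound therefore cannot be lowered below $17/24$.

We can now correct (1). At fixed $T>0$ and $\mu$, inserting (4), (5) and (9) in (19) gives, for massless flavors,

$$
(\sqrt3\,\pi\,\Pi)^{-1/4}=dVT^3-(16-12\ln2)(RT)^2+CT\,\frac{12-\mathcal N_q}{12\pi^2}-\frac{135\,\zeta(4)}{4\pi d}\,RT+O(1). \tag{21}
$$

This differs from (1) in three ways. The prefactor of $\Pi$ is twice that printed in [2,3]; the value $1/\sqrt3\pi$ also occurs in [8]. The leading finite-size correction is the new term of order $R^2$. Finally, the curvature term is only part of the correction of order $R$.

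Evaluating the group integral exactly with the smooth density does not supply these terms. The gluon curvature density is $-C/3\pi^2$, and for $|\alpha|\le2\pi$

$$
\int_0^\infty dk\,\ln[1+4w\sin^2(\alpha/2)]=T(\pi|\alpha|-\alpha^2/2).
$$

Each pair $a<b$ then adds $CT|\alpha_{ab}|/3\pi$ to $\ln\Phi$. This makes $|\Phi|>1$ near the identity, contradicting (16). Since typically $\alpha\sim\tau^{-3/2}$, it produces a spurious relative correction of order $\tau^{-1/2}$.

## IV. Color Singlet Strangelets

The singlet mass $M_{\rm CS}$ is given by (10) with $G$ replaced by $G+\delta$, where $\delta=-T\ln\Pi\ge0$. Both functions are concave in $(T,\mu)$. We minimize both over the same range of volumes.

Let $V_1$ be the equilibrium volume of the singlet strangelet. Let $(T_1,\mu_1)$ describe the unprojected gas with the same $A$ and $S$ in that volume. Then

$$
M_{\rm CS}\ge G(T_1,\mu_1,V_1)+\delta(T_1,\mu_1,V_1)\ge M+\delta(T_1,\mu_1,V_1).
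$$

Conversely, let $V_2$ be the unprojected equilibrium volume, and let $(T_2,\mu_2)$ describe the singlet gas in it. Then $M_{\rm CS}\le(G+\delta)(T_2,\mu_2,V_2)$, and $G(T_2,\mu_2,V_2)\le M$. Thus

$$
\delta(T_1,\mu_1,V_1)\le M_{\rm CS}-M\le\delta(T_2,\mu_2,V_2). \tag{22}
$$

With (14), this gives a quantitative form of the mass increase found in [2], valid at any $A$ and $m_s$:

$$
M_{\rm CS}-M\ge T_1\ln\big(\sqrt3\,\pi D_q^4\big), \tag{23}
$$

where $D_q$ is evaluated at $(T_1,\mu_1,V_1)$. The bounds (14) are narrow when few gluons are excited. For example, $D\simeq D_q=20$ gives $13.6<\delta/T<14.1$, whatever the shell structure.

For large $A$ the shift can be found much more precisely. Fix $S/A>0$, $B$ and $m_s$, and consider the equilibrium that tends to a given bulk solution. Then

$$
\boxed{
\begin{aligned}
M_{\rm CS}-M={}&4T\ln\Big[D_q+2VT^3-(16-12\ln2)(RT)^2+\frac{CT}{\pi^2}-\frac{45\,\zeta(4)(RT)^4}{D}\Big]\\
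&+T\ln(\sqrt3\,\pi)+O\Big(\frac{\ln^2A}A\Big).
\end{aligned}} \tag{24}
$$

Everything on the right is evaluated at the *unprojected* equilibrium of the discrete spectrum. The strange quark enters the projection only through the quark number susceptibility $D_q$.

To prove (24), consider a fixed small neighborhood of the bulk solution in $(T,\mu,v)$. The limit in (11) has the negative definite Hessian $-vP''$ in $(T,\mu)$. Its maximum over $(T,\mu)$ has second derivative $\nabla P\cdot(vP'')^{-1}\nabla P>0$ in $v$. Since (11) holds with derivatives, the same is true of $G/A$ for large $A$, with bounds independent of $A$.

In this neighborhood $D$ is of order $A$. By (19),

$$
\delta=\delta_0+O(1/A),\qquad \delta_0=T\big[\ln(\sqrt3\pi D^4)-180W_2/D^2\big].
$$

The derivative bounds of Sec. II, together with termwise differentiation of the gluon sums, show that the gradient of $\delta_0$ is $O(\ln A)$.

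A displacement $\epsilon$ from the maximum in $(T,\mu)$ lowers $G$ by at least $cA\epsilon^2$ and changes $\delta_0$ by $O(\epsilon\ln A)$. Adding $\delta$ therefore changes the maximum by the value of $\delta_0$ at the old maximizer, up to $O(A^{-1}\ln^2A)$. The new maximum is interior, and hence global by concavity. The same estimate applies to the minimization over $v$. Inserting (4) in $\delta_0$ gives (24).

For massless quarks, using (1) at the same $T,\mu,R$ overestimates the shift by

$$
T\big[\ln2+4(16-12\ln2)(RT)^2/D\big]+O(A^{-2/3}).
$$

The second term is of order $A^{-1/3}$, whereas the curvature correction in (1) enters only at order $A^{-2/3}$.

## V. Color Singlet Suppressed Nucleation

Following [2,4], we neglect the hadronic pressure and estimate the nucleation rate as $\mathcal R\approx T^4e^{-\Delta F/T}$, with $\Delta F=\max_R(-T\ln Z)$. Let $R_0$ and $R_{\rm CS}$ be the critical radii without and with the constraint. Evaluating each potential at the maximum of the other gives $\Pi(R_{\rm CS})\le\mathcal R_{\rm CS}/\mathcal R\le\Pi(R_0)$. At $\mu=0$, Eq. (14) then yields

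$$
\frac1{\sqrt3\,\pi\,[D(R_{\rm CS})+3/4]^4}\le\frac{\mathcal R_{\rm CS}}{\mathcal R}\le\frac1{\sqrt3\,\pi\,D_q(R_0)^4}. \tag{25}
$$

These bounds require no large-volume approximation. That matters because critical droplets are small. For the example in [2], with $\mathcal N_q=2$, $T=170$ MeV and $B^{1/4}=200$ MeV, the singlet barrier obtained from (1) peaks at $RT\approx0.95$.

As an illustration take $RT=1$. Equation (4) gives $D_g\approx2.93$, against the liquid drop value $10.9$. The expansion is already accurate here: the eleven tabulated gluon levels below $x=8$ contribute $2.85$, and the volume term above $x=8$ adds about $0.07$. Equation (9) gives $D_q\approx2.37$, so $D\approx5.3$, and (14) implies

$$
\Pi\gtrsim1.4\times10^{-4}.
$$

Equation (1) gives $2.9\times10^{-6}$. At this radius it overestimates the suppression by a factor of about 45 or more.

This comparison is made at equal radius. An absolute rate would also require the unprojected barrier for the discrete spectrum, and the zero-momentum constraint of [4], neither of which is evaluated here.

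## VI. Conclusions

In the ideal-gas bag model, the free energy cost of color singletness is controlled by the variance of the color charge, for all temperatures and quark masses. The constraint raises strangelet masses at fixed entropy per baryon by an amount bounded in (22) and given, up to $O(A^{-1}\ln^2A)$, by (24). The leading finite-size correction to the gluon variance comes from the lowest cavity modes and is missed by the liquid drop model. Including it makes the singlet suppression of small plasma droplets considerably weaker than the standard formula predicts.
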